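\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\one}{\mathsf 1}
\newcommand{\eps}{\varepsilon}

\title[Maximal regularity for fast diffusion]
{Maximal $L^q$-regularity for the Cauchy problem\\ of the fast diffusion equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove maximal $L^q$-regularity for nonnegative solutions of the fast diffusion equation $\partial_tu-\Delta u^m=f$ on $\R^n$, $0<m<1$. For zero initial data, the $L^q$ norms of $\partial_tu$ and $D^2u^m$ are bounded linearly by that of $f$, uniformly in the length of the time interval. This holds for $1<q\le2$ without restriction on $m$, and for all $1<q<\infty$ when $(n-1)(1-m)^2<1$. The latter condition covers every $m$ in dimensions one and two, and every $m\ge(n-2)/n$ in higher dimensions. It cannot be much weakened: the estimate fails for large $q$ as soon as $n(1-m)^2>2$.

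The proof modifies the solution on a small set so that its force becomes bounded, and then runs a stopping-time argument over its dyadic levels. The gain from one level to the next comes from entire solutions, which are monotone in time and satisfy a weighted energy estimate for every $m$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:intro}

An evolution equation $\partial_tu+Au=f$ has maximal regularity if the two terms on the left lie separately in the space of the force $f$. For linear equations this is a classical subject, which in Hilbert spaces goes back to de Simon \cite{dS}. The model result concerns the heat equation with zero initial value, for which
$$
\|\partial_tu\|_{L^q}+\|D^2u\|_{L^q}\le C\|f\|_{L^q},\qquad 1<q<\infty;
$$
see \cite[Chapter IV]{LSU}. Such estimates are usually carried over to quasilinear equations by freezing the coefficients. This requires uniform ellipticity, and the resulting constants depend on the solution.

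We consider the Cauchy problem for the fast diffusion equation
\begin{equation}\label{eqn:FDE}
\begin{cases}
\partial_tu-\Delta u^m=f &\text{in } S_T:=\R^n\times(0,T),\\
u(\cdot,0)=u_0 &\text{in }\R^n,
\end{cases}
\qquad 0<m<1,
\end{equation}
whose diffusivity $mu^{m-1}$ is infinite at $u=0$ and tends to zero as $u\to\infty$. For $u_0\in L^1(\R^n)$ and $f\in L^1(S_T)$, \emph{the solution} of \eqref{eqn:FDE} means the mild solution $u\in C([0,T];L^1(\R^n))$ of nonlinear semigroup theory \cite{BC1,V2}, with $u^m$ read as $|u|^{m-1}u$. It is nonnegative if $u_0,f\ge0$. We study nonnegative solutions, but allow $f$ to change sign. The question is whether, for $u_0=0$,
\begin{equation}\label{eqn:question}
\|\partial_tu\|_{L^q(S_T)}+\|\Delta u^m\|_{L^q(S_T)}\le C\|f\|_{L^q(S_T)}.
\end{equation}
This inequality is invariant under both scalings of the equation. It implies in particular that $\partial_tu$ is a function, so that the equation holds almost everywhere.

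Let us recall what is known. Equation \eqref{eqn:FDE} is a gradient flow in $H^{-1}$, and the theory of Brezis \cite{Br} gives a time derivative with values in that space. Multiplying the equation by $\partial_tu^m$ leads formally to
$$
\int_{S_T}u^{m-1}|\partial_tu|^2\le\int_{S_T}u^{m-1}|f|^2,
$$
but the weight is singular on the zero set of $u$, and no Lebesgue norm of $f$ controls the right-hand side. For $f=0$, the regularity in time is well understood through the work of Aronson and B\'enilan \cite{AB}, B\'enilan and Crandall \cite{BC2}, and B\'enilan and Gariepy \cite{BG}. There the basic bound on $\partial_tu$ comes from differentiating the equation or from comparing $u$ with its dilates in time, and neither is possible when $f$ is only measurable.

For rough forces, Gess \cite{Ge} and Gess, Sauer and Tadmor \cite{GST} obtained fractional Sobolev regularity in the porous medium range $m>1$, of order less than one in time. In the fast diffusion range, Gianazza and Schwarzacher \cite{GS} and B\"ogelein, Duzaar and Scheven \cite{BDS} proved that $\nabla u^m$ is locally integrable to a power slightly above two when $m>(n-2)_+/(n+2)$. For recent work on the time regularity of forced equations of $p$-Laplace type, see \cite{LZ}. To our knowledge, \eqref{eqn:question} has not been established for any $m\in(0,1)$ and any $q$, including $q=2$.

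Our first result answers the question. It involves the condition
\begin{equation}\label{eqn:B}
(n-1)(1-m)^2<1.
\end{equation}

\begin{theorem}\label{thm:main}
Let $n\ge1$, $0<m<1$ and $1<q<\infty$. Suppose that $q\le2$, or that \eqref{eqn:B} holds. Let $f\in L^1(S_T)\cap L^q(S_T)$ and $u_0=0$, and assume that the solution $u$ of \eqref{eqn:FDE} is nonnegative. Then
\begin{equation}\label{eqn:main}
\|\partial_tu\|_{L^q(S_T)}+\|D^2u^m\|_{L^q(S_T)}+\|\nabla u^{m/2}\|_{L^{2q}(S_T)}^2\le C\|f\|_{L^q(S_T)},
\end{equation}
where $C$ depends only on $n$, $m$ and $q$. Under \eqref{eqn:B} we also have
\begin{equation}\label{eqn:endpoint}
\|\nabla u^{m/2}\|_{L^\infty(S_T)}^2\le C\|f\|_{L^\infty(S_T)}.
\end{equation}

If instead $u_0\in L^1(\R^n)\cap L^q(\R^n)$ and $0<\tau<T$, then the left-hand side of \eqref{eqn:main}, taken over $\R^n\times(\tau,T)$, is at most
\begin{equation}\label{eqn:data}
C\big(\|f\|_{L^q(S_T)}+\tau^{-1+1/q}\|u_0\|_{L^q(\R^n)}\big).
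\end{equation}
\end{theorem}

Condition \eqref{eqn:B} is no restriction for $n\le2$, and for $n\ge3$ it holds whenever $m\ge(n-2)/n$. In these cases the full linear range $1<q<\infty$ is recovered. For $n>10$ the condition also allows values of $m$ below the Sobolev exponent $(n-2)/(n+2)$. The solution is not assumed to be bounded, nor to be bounded away from zero.

The proof has three parts. First, we change $u$ on a set of measure at most $\lambda^{-1}\int_{\{|f|>\lambda\}}|f|$ so that its force is bounded by $2\lambda$. This is a nonlinear parabolic version of the obstacle decomposition used by Ouyang, Spector and Stockdale \cite{OSS} for the Riesz transform, and it rests on an $L^1$ estimate of the type of Brezis and Strauss \cite{BS}. Second, for a bounded force we assign a cylinder to each point by touching the solution from above with a fixed profile, in the spirit of Caffarelli \cite{Ca}. On the cylinders that matter the force is negligible, and the solution is close to an entire solution of the homogeneous equation. Third, entire solutions decrease in time. This sign gives a local energy estimate for all $m$, by which low levels of $u$ carry little of the norm of $\partial_tu$. Under \eqref{eqn:B}, the entire solutions that arise are constant.

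Our second result shows that some condition like \eqref{eqn:B} is needed for large $q$.

\begin{theorem}\label{thm:failure}
Let $0<m<1$ and $n(1-m)^2>2$. Set
$$
\alpha_0=\frac{2m}{(1-m)(n-2-nm)}\in(0,1),\qquad
q_0=\frac{n+2-n(1-m)\alpha_0}{2(1-\alpha_0)}.
$$
For every $q>q_0$ there is a bounded force $f$ with bounded support such that the solution of \eqref{eqn:FDE} with $u_0=0$ and $T=1$ is nonnegative and bounded, but $\partial_tu\notin L^q(S_1)$.
\end{theorem}

Thus maximal regularity for all $q$ holds if $1-m<1/\sqrt{n-1}$ and fails if $1-m>\sqrt{2/n}$. The transition occurs at a distance of order $n^{-1/2}$ from $m=1$, whereas the two usual critical exponents lie at a distance of order $n^{-1}$. Moreover, for $n\ge3$ no exponent $q>5/2$ works for all $m$; see Remark \ref{rem:52}. We do not determine the exact range of $q$ when \eqref{eqn:B} fails, and we do not treat solutions that change sign.

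Section \ref{sec:local} contains the local estimates and the study of entire solutions. In Section \ref{sec:bounded} we combine them into a global estimate for bounded forces. Theorem \ref{thm:main} is proved in Section \ref{sec:general}, and Theorem \ref{thm:failure} in Section \ref{sec:failure}.

\section{Local estimates and entire solutions}\label{sec:local}

We write $z=(x,t)$ and $Q_a=B_a\times(-a^2,a^2)$. The symbols $\nabla$ and $D^2$ refer to the space variables, and integrals without a domain are over $\R^{n+1}$ unless a variable of integration is displayed. Constants may always depend on $n$ and $m$.

Let $\cS$ be the class of functions $u$ on $\R^{n+1}$ for which there is a constant $c_u>0$ such that $u-c_u$ is nonnegative, has compact support, and belongs to the parabolic Sobolev space $W^{2,1}_s$ for all $s<\infty$. No estimate will depend on $c_u$. We put
$$
w=u^m,\qquad \cP u=\partial_tu-\Delta w,\qquad H_u=|\partial_tu|+|D^2w|,\qquad G_u=\frac{|\nabla w|^2}{w}=4|\nabla u^{m/2}|^2 .
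$$
Note that $|\cP u|\le\sqrt n\,H_u$. For $z_0=(x_0,t_0)$ and $U,\lambda>0$, the rescaling
\begin{equation}\label{eqn:scaling}
u_{z_0,U,\lambda}(x,t)=U^{-1}u\big(x_0+(U^m/\lambda)^{1/2}x,\ t_0+(U/\lambda)t\big)
\end{equation}
preserves $\cS$ and divides each of $\cP u$, $\partial_tu$, $H_u$ and $G_u$ by $\lambda$.

Fix
$$
\gamma=m(1-m),\qquad \Gamma(x,t)=\max\big\{1,\ |x|^{2/(m-\gamma)},\ |t|^{1/(1-\gamma)}\big\},
$$
so that $\Gamma=1$ on $\overline{Q_1}$. For $0<\kappa\le1$ define
\begin{align*}
\cK(\kappa)&=\big\{u\in\cS:\ u\le\Gamma\ \text{ and }\ |\cP u|\le\kappa\ \text{ on }\R^{n+1}\big\},\\
\cK^*(\kappa)&=\big\{u\in\cK(\kappa):\ u(0)\le1/2\ \text{ and }\ \max\nolimits_{\overline{Q_1}}u=1\big\}.
\end{align*}
The goal of this section is the following result.

\begin{proposition}\label{prop:local}
There are constants $\kappa_0\in(0,1]$ and $c_0,C_0>0$, depending only on $n$ and $m$, with the following properties.
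\begin{itemize}
\item[(i)] For each $\eps\in(0,1/4]$ there exist $\kappa\in(0,\kappa_0]$ and $r\in(2,3)$ such that
$$
\int_{Q_{1/2}\cap\{\eps\le u\le2\eps\}}|\partial_tu|^r\le C_0\,\eps^{1-m}\qquad\text{for all }u\in\cK(\kappa).
$$
\item[(ii)] Every $u\in\cK^*(\kappa_0)$ satisfies $\displaystyle\int_{Q_2\cap\{u>1/2\}}|\partial_tu|\ge c_0$.
\item[(iii)] If \eqref{eqn:B} holds, then $\cK^*(\kappa_0)$ is empty.
\end{itemize}
\end{proposition}

We shall use three known facts.

\smallskip
\noindent(F1) (Sacks \cite{Sa}.) If $u\in\cS$ satisfies $u\le M$ and $|\cP u|\le M$ in $Q_R$, then on $Q_{R'}$, $R'<R$, it has a modulus of continuity depending only on $n,m,M,R,R'$. It is enough to know this for smooth $u$. Indeed, $w$ is H\"older continuous and $\partial_tw\in L^s$ for all $s<\infty$, so mollifying $w$ increases $\|\cP u\|_\infty$ by at most $o(1)$.

\smallskip
\noindent(F2) (See \cite[Chapter IV]{LSU}.) Let $A$ be a uniformly continuous function on $Q_R$, bounded above and below by positive constants. Then for $1<s<\infty$, $R'<R$ and $v\in W^{2,1}_s(Q_R)$,
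$$
\|v\|_{W^{2,1}_s(Q_{R'})}\le C\big(\|\partial_tv-A\Delta v\|_{L^s(Q_R)}+\|v\|_{L^1(Q_R)}\big),
$$
where $C$ depends on $A$ only through its bounds and its modulus of continuity. The last term is usually an $L^s$ norm; it is lowered to $L^1$ by the standard interpolation on nested cylinders.

\smallskip
\noindent(F3) (Kato's inequality.) If $u,v$ are positive and locally in $W^{2,1}_s$ for all $s<\infty$, then in the sense of distributions
$$
\partial_t(u-v)_+-\Delta(u^m-v^m)_+\le\one_{\{u>v\}}(\cP u-\cP v).
$$

The first lemma deals with points at which $u$ is not small.

\begin{lemma}\label{lem:regular}
For every $\eps\in(0,1)$ there is $a=a(\eps)\in(0,1/8]$ with the following property. Let $u\in\cK(1)$, $z\in Q_{1/2}$ and $u(z)\ge\eps$. Then $|u-u(z)|\le\eps/2$ on $z+Q_{3a}$, and $G_u(z)\le C(\eps)$. Moreover, for $1<r<\infty$,
\begin{equation}\label{eqn:regular}
\int_{z+Q_{2a}}H_u^r\le C(\eps,r),\qquad
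\int_{z+Q_a}H_u^r\le C(\eps,r)\int_{z+Q_{2a}}\min\{H_u,H_u^r\}.
\end{equation}
\end{lemma}

\begin{proof}
The number $a$ is given by (F1). On $z+Q_{3a}$ we have $\eps/2\le u\le1$ and
\begin{equation}\label{eqn:nondiv}
\partial_tw-A\Delta w=A\,\cP u,\qquad A=mu^{m-1}.
\end{equation}
By (F1) and (F2), $w$ is bounded in $W^{2,1}_s(z+Q_{2a})$ for each $s<\infty$. This gives the first estimate in \eqref{eqn:regular} and, on taking $s>n+2$, the bound for $G_u$.

Apply Poincar\'e's inequality in $t$ to $w$, and twice in $x$ to the time average of $w$. We obtain an affine function $\ell(x)$ with $\|w-\ell\|_{L^1(z+Q_{2a})}\le C\|H_u\|_{L^1(z+Q_{2a})}$. Then (F2), applied to $w-\ell$, yields
$$
\int_{z+Q_a}H_u^r\le C\int_{z+Q_{2a}}|\cP u|^r+C\Big(\int_{z+Q_{2a}}H_u\Big)^r .
$$
Here $|\cP u|^r\le C\min\{H_u,H_u^r\}$, because $|\cP u|\le\min\{1,\sqrt nH_u\}$. In the last term we use H\"older's inequality on $\{H_u\le1\}$. The integral over $\{H_u>1\}$ is at most $C(\eps)$, so its $r$-th power is bounded by a constant times itself. This proves the second estimate.
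\end{proof}

Next we record the uniqueness argument of Herrero and Pierre \cite{HP} in the form that we need.

\begin{lemma}\label{lem:HP}
Let $y\in C([t_0,t_1];L^1_{\rm loc}(\R^n))$ be nonnegative, with $y(t_0)=0$. If $\partial_ty\le\Delta h$ in distributions for some $h$ with $0\le h\le y^m$, then $y=0$.
\end{lemma}

\begin{proof}
Choose $0\le\psi\in C_c^\infty(B_2)$ with $\psi=1$ on $B_1$ and $|\Delta\psi|\le C\psi^m$; a high power of a cut-off function will do. By H\"older's inequality, $Y_R(t)=R^{-n}\int\psi(x/R)y(x,t)\,dx$ satisfies $Y_R(t)\le CR^{-2}\int_{t_0}^tY_R(s)^m\,ds$. Hence $\sup Y_R\le(C(t_1-t_0)R^{-2})^{1/(1-m)}$.

For fixed $t$, the function $W=\int_{t_0}^th(\cdot,s)\,ds\ge0$ satisfies $\Delta W\ge y(t)\ge0$. Its average over $B_R$ is at most $C(t_1-t_0)(\sup Y_R)^m$, which tends to zero as $R\to\infty$. The mean value inequality gives $W=0$, and so $y(t)=0$.
\end{proof}

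By (F1), every sequence $u_j\in\cK(\kappa_j)$ with $\kappa_j\to0$ has a subsequence converging locally uniformly on $\R^{n+1}$. We call any such limit a \emph{limit solution}. It satisfies $0\le u\le\Gamma$ and $\cP u=0$ in distributions.

\begin{lemma}\label{lem:limit}
Let $u=\lim u_j$ be a limit solution. Then $u$ is smooth on $\{u>0\}$, and $\partial_tu_j\to\partial_tu$ in $L^2_{\rm loc}(\{u>0\})$. The function $u$ is nonincreasing in $t$, and $u^m(\cdot,t)$ is superharmonic for every $t$. There is $T_*\in[-\infty,\infty]$ such that $\{u>0\}=\R^n\times(-\infty,T_*)$.
\end{lemma}

\begin{proof}
On compact subsets of $\{u>0\}$, the functions $w_j=u_j^m$ are bounded in every $W^{2,1}_s$ for large $j$, by \eqref{eqn:nondiv} and (F2). Schauder theory then shows that $u$ is smooth there. The convergence follows from (F2) and the equation
$$
(\partial_t-A_j\Delta)(w_j-w)=(A_j-A)\Delta w+A_j\cP u_j,\qquad A_j=mu_j^{m-1}.
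$$

For the monotonicity we use the dilations of B\'enilan and Crandall \cite{BC2}. Fix $t_0\in\R$ and $\theta>1$, and let $v(x,t)=\theta u(x,t_0+\theta^{m-1}(t-t_0))$. Apply (F3) to $u_j$ and the corresponding dilate of $u_j$, and let $j\to\infty$. This gives $\partial_t(u-v)_+\le\Delta(u^m-v^m)_+$. Since $u\le v$ at time $t_0$, Lemma \ref{lem:HP} shows that $u\le v$ for $t\ge t_0$. Given $t_0<t_1<t_2$, choose $\theta^{1-m}=(t_2-t_0)/(t_1-t_0)$. Then $u(x,t_2)\le\theta u(x,t_1)$, and $\theta\to1$ as $t_0\to-\infty$.

It follows that $\Delta u^m=\partial_tu\le0$. By continuity each $u^m(\cdot,t)$ is superharmonic, so it is positive everywhere or vanishes identically. Together with the monotonicity, this gives $T_*$.
\end{proof}

When the equation is tested with $\zeta^2\partial_tw$, the cut-off produces the term $\zeta\,\partial_tw\,\nabla\zeta\cdot\nabla w$. It cannot be absorbed by $\zeta^2\partial_tw\,\partial_tu$ where $u$ is small. For limit solutions we can absorb it by using the sign of $\partial_tw$.

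\begin{lemma}\label{lem:energy}
Every limit solution satisfies $\displaystyle\int_{Q_{1/2}\cap\{u>0\}}u^{m-1}|\partial_tu|^2\le C$.
\end{lemma}

\begin{proof}
We work at times $t<T_*$. In $Q_1$ we have $0<w\le1$. Testing $-\Delta w\ge0$ with $\eta^2(1-w)$, where $\eta$ is a cut-off in $B_1$, gives $\int_{B_{3/4}}|\nabla w|^2dx\le C$ for $|t|<1$. Let $\zeta\in C_c^\infty(Q_{3/4})$ satisfy $0\le\zeta\le1$ and $\zeta=1$ on $Q_{1/2}$. An integration by parts gives
\begin{align*}
\frac d{dt}\int\frac{\zeta^2}2(2-w)|\nabla w|^2dx
={}&\int\zeta\,\partial_t\zeta\,(2-w)|\nabla w|^2dx-\int\zeta^2(2-w)\,\partial_tw\,\partial_tu\,dx\\
&+\frac12\int\zeta^2\partial_tw\,|\nabla w|^2dx-2\int\zeta(2-w)\,\partial_tw\,\nabla\zeta\cdot\nabla w\,dx.
\end{align*}
Since $\partial_tw\le0$, Young's inequality bounds the second line from above by $8\int|\nabla\zeta|^2|\partial_tw|\,dx$. The time integral of this quantity is at most $C$, because $w$ is monotone in $t$ with values in $[0,1]$. As $\partial_tw\,\partial_tu=mu^{m-1}|\partial_tu|^2$, the lemma follows on integrating from $-1$ to $t$ and letting $t\uparrow\min\{1,T_*\}$.
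\end{proof}

The next lemma is a Liouville theorem, proved by Bernstein's method for $|\nabla u^{m-1/2}|^2$. This quantity and condition \eqref{eqn:B} come from B\'enilan's gradient estimate \cite{Be}. For localized estimates of the same kind, see \cite{LNVV}.

\begin{lemma}\label{lem:Liouville}
If \eqref{eqn:B} holds, then every limit solution is constant.
\end{lemma}

\begin{proof}
It suffices to show that $\nabla w(\cdot,t_0)=0$ for every $t_0<T_*$. For $n\le2$, nonnegative superharmonic functions are constant, so let $n\ge3$. Put $k=1/m-1$ and $a=1-k$. Condition \eqref{eqn:B} says that
$$
\sigma:=\tfrac12\big((k+1)^2-(n-1)k^2\big)>0.
$$
It implies $k<(\sqrt{n-1}+1)/(n-2)\le n/(n-2)$, so that
\begin{equation}\label{eqn:a}
a>-\frac2{n-2}.
\end{equation}

Let $v=\log w$ and $g=|\nabla v|^2$. The equation reads $m^{-1}w^k\partial_tv=\Delta v+g$. With $\cL=m^{-1}w^k\partial_t-\Delta-2\nabla v\cdot\nabla$, differentiation gives
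$$
\cL v=-g,\qquad \cL g=-2kg(\Delta v+g)-2|D^2v|^2 .
$$
For large $V$ let $R^2=V^{m-\gamma}$, $S=V^{1-\gamma}/2$ and $D=B_R\times(t_0-S,t_0]$. Then $u\le\Gamma\le V$ on $D$. Take a smooth $0\le\zeta\le1$ that vanishes on the parabolic boundary of $D$, equals $1$ on $B_{R/2}\times\{t_0\}$, and satisfies $R|\nabla\zeta|+R^2|\Delta\zeta|+S|\partial_t\zeta|\le C$.

Suppose that $P=\zeta^2w^ag$ has a positive maximum on $\overline D$. At a maximum point, $\nabla\log P=0$ and
\begin{equation}\label{eqn:maxpoint}
0\le\cL\log P=-ag-2k(\Delta v+g)-\frac{2|D^2v|^2}g+\frac{|\nabla g|^2}{g^2}+2\cL\log\zeta .
\end{equation}
Rotate the coordinates so that $\nabla v=\sqrt g\,e_1$ at this point, and let $\tau=\Delta v-v_{11}$. Then
$$
|\nabla g|^2=4g\sum_jv_{1j}^2,\qquad |D^2v|^2\ge v_{11}^2+2\sum_{j>1}v_{1j}^2+\frac{\tau^2}{n-1}.
$$
Since $-2k\tau-2\tau^2/((n-1)g)\le(n-1)k^2g/2$, we obtain from \eqref{eqn:maxpoint} that
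$$
0\le\Big(-a-2k+\frac{(n-1)k^2}2\Big)g-2kv_{11}+\frac{2v_{11}^2}g+2\cL\log\zeta .
$$
The condition $\partial_1\log P=0$ gives $v_{11}=-ag/2-\sqrt g\,\partial_1\zeta/\zeta$. After this substitution the coefficient of $g$ is $-a-2k+(n-1)k^2/2+ka+a^2/2=-\sigma$. Therefore
$$
\sigma g\le C\Big(\frac{\sqrt g}{R\zeta}+\frac1{R^2\zeta^2}+\frac{w^k}{S\zeta}\Big),
$$
and so $\zeta^2g\le C(R^{-2}+w^k/S)$ at the maximum point. As $a+k=1$,
\begin{equation}\label{eqn:Pbound}
\max_{\overline D}P\le C\sup_D\big(w^aR^{-2}+w/S\big).
\end{equation}

Now $w/S\le2V^{m-1+\gamma}=2V^{-(1-m)^2}$. If $a\ge0$, then also $w^aR^{-2}\le V^{-(1-m)^2}$, since $ma=2m-1$. If $a<0$, we use monotonicity and superharmonicity to get
$$
w(x,t)\ge w(x,t_0)\ge c\,(1+|x|)^{2-n}\quad\text{on }D,
$$
with $c>0$ independent of $V$. Then $w^aR^{-2}\le C_cR^{|a|(n-2)-2}$, and the exponent is negative by \eqref{eqn:a}. In both cases the right-hand side of \eqref{eqn:Pbound} tends to zero as $V\to\infty$. Hence $g(\cdot,t_0)=0$.
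\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
We first prove (ii) and (iii), which fix $\kappa_0$. A limit $u$ of functions $u_j\in\cK^*(\kappa_j)$, $\kappa_j\to0$, satisfies $u(0)\le1/2$ and $u(x_1,t_1)=1$ for some $(x_1,t_1)\in\overline{Q_1}$. In particular it is not constant, and (iii) follows from Lemma \ref{lem:Liouville}.

If (ii) fails for all $\kappa_0$ and $c_0$, then Lemma \ref{lem:limit} gives such a limit with $\partial_tu=0$ in $Q_2\cap\{u>1/2\}$. Thus $u(x_1,t)=1$ for $|t|<4$, and $T_*\ge4$. The function $y=-\partial_tw\ge0$ solves
$$
\partial_ty=A\Delta y+(\partial_tA/A)\,y\quad\text{for }t<4,\qquad A=mu^{m-1},
$$
and vanishes at $(x_1,3)$. By the strong maximum principle, $y=0$ for $t\le3$. For these times $w$ is a positive harmonic function independent of $t$, hence a constant. This contradicts $u(0)\ne u(x_1,t_1)$.

To prove (i), let $u_j\in\cK(\kappa_j)$ converge to a limit solution $u$. For large $j$, the set $Q_{1/2}\cap\{\eps\le u_j\le2\eps\}$ lies in the compact set $\overline{Q_{1/2}}\cap\{\eps/2\le u\le3\eps\}$. Lemmas \ref{lem:limit} and \ref{lem:energy} give
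$$
\limsup_{j\to\infty}\int_{Q_{1/2}\cap\{\eps\le u_j\le2\eps\}}|\partial_tu_j|^2\le C(3\eps)^{1-m}.
$$
By compactness, there are $C_1=C_1(n,m)$ and $\kappa=\kappa(\eps)\le\kappa_0$ such that the integral in (i), with exponent $2$, is at most $C_1\eps^{1-m}$ for all functions in $\cK(\kappa)$. With exponent $3$ it is at most $C(\eps)$, by Lemma \ref{lem:regular} and a covering. By H\"older's inequality, with exponent $r\in(2,3)$ it is at most $(C_1\eps^{1-m})^{3-r}C(\eps)^{r-2}$. This is less than $2C_1\eps^{1-m}$ when $r$ is close to $2$.
\end{proof}

\section{Maximal regularity: the case of bounded forces}\label{sec:bounded}

We now sum the local estimates over all levels of the solution. The outcome is that, above the size of the force, large values of $H_u$ are controlled by moderate ones.

\begin{theorem}\label{thm:bounded}
There is $r=r(n,m)>2$ such that, for all $\lambda>0$ and all $u\in\cS$ with $|\cP u|\le\lambda$,
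\begin{equation}\label{eqn:bounded}
\int H_u^r\le C\int\min\{H_u,\lambda\}^r .
\end{equation}
If \eqref{eqn:B} holds, then \eqref{eqn:bounded} is true for every $1<r<\infty$, with $C=C(n,m,r)$, and moreover $G_u\le C\lambda$ on $\R^{n+1}$.
\end{theorem}

\begin{proof}
By \eqref{eqn:scaling} we may assume that $|\cP u|\le1$ and prove the result with $\lambda=1$. Let $\eps\in(0,1/4]$, to be chosen in Step III. Take $\kappa$ and $r$ from Proposition \ref{prop:local}(i), and put $\Lambda=1/\kappa$. The sets
$$
E_U=\{\eps U<u\le2\eps U\},\qquad U\in2^{\mathbb Z},
$$
form a partition of $\R^{n+1}$.

\smallskip
\noindent{\it Step I. The stopping cylinders.}
Let $z=(x,t)\in E_U$. The inequality $u_{z,U,\mu}\le\Gamma$ means that
\begin{equation}\label{eqn:touch}
u(x',t')\le U\,\Gamma\big((\mu/U^m)^{1/2}(x'-x),\ (\mu/U)(t'-t)\big)\quad\text{for all }(x',t').
\end{equation}
The right-hand side is continuous and nondecreasing in $\mu$. The inequality can fail only on $\{u\ge U\}$. Since $c_u\le u(z)<U$, this set is compact and does not contain $z$. Hence \eqref{eqn:touch} holds for large $\mu$, and there is a least $\mu(z)\ge\Lambda$ for which it holds. We set
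$$
\tilde u_z=u_{z,U,\mu(z)}\in\cK(\kappa),\qquad \rho(z)=(U^m/\mu(z))^{1/2}.
$$
Let $Q_a(z)$ be the image of $Q_a$ under the change of variables defining $\tilde u_z$. It is the ball with center $z$ and radius $a\rho(z)$ for the metric
$$
d_U(z,z')=\max\big\{|x-x'|,\ (U^{m-1}|t-t'|)^{1/2}\big\}.
$$
Split $E_U$ into the relatively closed set $E_U^\flat=\{\mu(z)=\Lambda\}$ and the set $E_U^\sharp=\{\mu(z)>\Lambda\}$.

\smallskip
\noindent{\it Step II. A bound for $\mu(z)$ on $E_U^\sharp$.}
Let $z\in E_U^\sharp$. By the minimality of $\mu(z)$ and the compactness of $\{u\ge U\}$, there is a point $(x_1,t_1)$ with
$$
\tilde u_z(x_1,t_1)=\Gamma(x_1,t_1)=:V\ge1.
$$
Consider
$$
\hat u(x',t'):=u_{z,VU,V^\gamma\mu(z)}(x',t')=V^{-1}\tilde u_z\big(V^{(m-\gamma)/2}x',\,V^{1-\gamma}t'\big).
$$
The form of $\Gamma$ shows that $\hat u\le\Gamma$, and that $(x_1,t_1)$ corresponds to a point of $\overline{Q_1}$ at which $\hat u=1$. Also $\hat u(0)\le2\eps\le1/2$ and $|\cP\hat u|\le\kappa$. Thus
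\begin{equation}\label{eqn:hat}
\hat u\in\cK^*(\kappa_0).
\end{equation}

Let $M_0=\max_{\overline{Q_2}}\Gamma$ and $A_W=\{W/2<u\le2M_0W\}$, and choose $j\ge0$ with $2^j\le V<2^{j+1}$. Let $\hat Q$ be the image of $Q_2$ under the change of variables defining $\hat u$; it contains $Q_1(z)$. Proposition \ref{prop:local}(ii) gives
$$
V^\gamma\mu(z)\le\frac C{|\hat Q|}\int_{\hat Q}|\partial_tu|\,\one_{A_{2^jU}}.
$$
Denote by $\mathcal M$ the uncentered maximal operator over products of balls in $\R^n$ and intervals in $\R$. We have shown that
\begin{equation}\label{eqn:mu}
\mu(z)\le C\,\Phi_U\ \text{ on }Q_1(z),\qquad\text{where}\quad
\Phi_U=\sup_{j\ge0}2^{-\gamma j}\mathcal M\big(|\partial_tu|\,\one_{A_{2^jU}}\big).
\end{equation}
The operator $\mathcal M$ is dominated by the composition of the Hardy--Littlewood operators in $x$ and in $t$, so it is bounded on $L^r$, uniformly for $2\le r\le3$. The sets $A_W$, $W\in2^{\mathbb Z}$, have bounded overlap. Therefore
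\begin{equation}\label{eqn:Phi}
\sum_U\int\Phi_U^r\le C\sum_{j\ge0}2^{-2\gamma j}\sum_U\int_{A_{2^jU}}|\partial_tu|^r\le C\int|\partial_tu|^r .
\end{equation}
The constants in \eqref{eqn:mu} and \eqref{eqn:Phi} do not depend on $\eps$.

\smallskip
\noindent{\it Step III. The contribution of $E_U^\sharp$.}
For fixed $U$ the radii $\rho(z)$ are bounded. By Vitali's lemma there are countably many $z_i\in E_U^\sharp$ such that the cylinders $Q_{1/10}(z_i)$ are disjoint and the cylinders $Q_{1/2}(z_i)$ cover $E_U^\sharp$. Apply Proposition \ref{prop:local}(i) to each $\tilde u_{z_i}$ and then use \eqref{eqn:mu}:
$$
\int_{E_U^\sharp}|\partial_tu|^r\le C\eps^{1-m}\sum_i\mu(z_i)^r|Q_{1/10}(z_i)|\le C\eps^{1-m}\int\Phi_U^r .
$$
In view of \eqref{eqn:Phi}, we can now fix $\eps=\eps(n,m)$ so small that
\begin{equation}\label{eqn:sharp}
\sum_U\int_{E_U^\sharp}|\partial_tu|^r\le\frac12\int|\partial_tu|^r .
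\end{equation}
This also fixes $\Lambda$ and $r$.

\smallskip
\noindent{\it Step IV. The contribution of $E_U^\flat$.}
On $E_U^\flat$ the radius $\rho$ is constant. Take $a=a(\eps)$ from Lemma \ref{lem:regular}, and choose a maximal family of points $z_i\in E_U^\flat$ with mutual $d_U$-distances at least $a\rho$. The cylinders $Q_a(z_i)$ cover $E_U^\flat$. The cylinders $Q_{2a}(z_i)$ have bounded overlap and, by Lemma \ref{lem:regular}, lie in $\{\eps U/2<u\le3\eps U\}$. So their overlap remains bounded when $U$ varies. Applying \eqref{eqn:regular} to each $\tilde u_{z_i}$ at the origin and summing, we find
\begin{equation}\label{eqn:flat}
\sum_U\int_{E_U^\flat}H_u^r\le C\int\min\{H_u,H_u^r\}.
\end{equation}

\smallskip
\noindent{\it Step V. Conclusion.}
All the integrals are finite because $u\in\cS$. By the elliptic Calder\'on--Zygmund inequality, together with \eqref{eqn:sharp} and \eqref{eqn:flat},
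$$
\int H_u^r\le C\int\big(|\partial_tu|^r+|\cP u|^r\big)\le C\int\min\{H_u,H_u^r\}.
$$
For $L\ge1$ we have $\min\{H_u,H_u^r\}\le L^{1-r}H_u^r+L\min\{H_u,1\}^r$. Taking $L$ large gives \eqref{eqn:bounded}.

Finally, assume \eqref{eqn:B} and let $1<r<\infty$. Repeat Step I with $\eps=1/4$ and $\kappa=\kappa_0$. By \eqref{eqn:hat} and Proposition \ref{prop:local}(iii), all the sets $E_U^\sharp$ are empty. Steps IV and V then give \eqref{eqn:bounded} for this $r$. Lemma \ref{lem:regular}, applied to $\tilde u_z$, gives $G_u(z)\le C\Lambda$ at every point.
\end{proof}

\section{Maximal regularity: the case of $L^q$ forces}\label{sec:general}

We first prove Theorem \ref{thm:main} as an a priori estimate.

\begin{proposition}\label{prop:apriori}
Let $r$ be an exponent for which \eqref{eqn:bounded} holds, and let $1<q<r$. Then every smooth $u\in\cS$ satisfies
$$
\|H_u\|_{L^q}+\|G_u\|_{L^q}\le C\|\cP u\|_{L^q}.
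$$
\end{proposition}

The reduction to bounded forces is made by the following lemma.

\begin{lemma}\label{lem:decomp}
Let $u\in\cS$ be smooth, $f=\cP u$ and $\lambda>0$. There is $v\in\cS$ such that
$$
|\cP v|\le2\lambda\qquad\text{and}\qquad|\{u\ne v\}|\le\frac1\lambda\int_{\{|f|>\lambda\}}|f| .
$$
\end{lemma}

\begin{proof}
Write $c=c_u$, and choose $R$ so that $u-c$ is supported in $B_R\times(-R,R)$. Let $\sigma(s)=\max\{-1,\min\{s,1\}\}$ and $f_\lambda=\lambda\sigma(f/\lambda)$. For $0<\delta<c/2$ consider
$$
\cP v_\delta=f_\lambda+\lambda\sigma\Big(\frac{u-v_\delta}\delta\Big),\qquad v_\delta=c\ \text{ for }t\le-R.
$$
The constant $c-\delta$ is a subsolution and $N=c+\max u$ is a supersolution. Between these values the equation is uniformly parabolic, and its right-hand side is Lipschitz and nonincreasing in $v_\delta$. So it has a global classical solution with $c-\delta\le v_\delta\le N$, and the comparison principle applies \cite[Chapter V]{LSU}.

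Outside $B_R\times(-R,R)$ the right-hand side equals $-\lambda$ at all values $v_\delta\ge c+\delta$. Choose $R'>R$ with $\lambda(R'-R)^2/2\ge N^m$, and let $e$ be any unit vector. Then
$$
c+\delta+\big(N-\lambda(t-R)\big)_+\qquad\text{and}\qquad
\Big((c+\delta)^m+\frac\lambda2(R'-x\cdot e)_+^2\Big)^{1/m}
$$
are upper barriers in $\{t\ge R\}$ and in $\{x\cdot e\ge R\}$, respectively. Hence $|v_\delta-c|\le\delta$ outside a compact set independent of $\delta$. Since $|\cP v_\delta|\le2\lambda$ and $c/2\le v_\delta\le N$, the De Giorgi--Nash theorem and (F2) bound $v_\delta$ locally in every $W^{2,1}_s$. Along a sequence $\delta\to0$, the functions $v_\delta$ therefore converge locally uniformly to some $v\in\cS$ with $|\cP v|\le2\lambda$.

By (F3),
$$
\partial_t|u-v_\delta|-\Delta|u^m-v_\delta^m|+\lambda\Big|\sigma\Big(\frac{u-v_\delta}\delta\Big)\Big|\le|f-f_\lambda| .
$$
Here $|u^m-v_\delta^m|\le L|u-v_\delta|$ for some $L=L(c)$. For $0<\eta<1$, the weight
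$$
\omega=\exp\big(-\eta\sqrt{1+|x|^2}-(n+1)L\eta(t+R)\big)
$$
satisfies $\partial_t\omega+L|\Delta\omega|\le0$. Integrating against $\omega$ over $\{t>-R\}$ and letting $\eta\to0$, we get
$$
\lambda\int\Big|\sigma\Big(\frac{u-v_\delta}\delta\Big)\Big|\le\int|f-f_\lambda|\le\int_{\{|f|>\lambda\}}|f| .
$$
The integrand on the left tends to $1$ on $\{u\ne v\}$, and Fatou's lemma finishes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Let $f=\cP u$, $K\ge1$ and $\lambda>0$, and take $v$ from Lemma \ref{lem:decomp}. Almost everywhere on $\{u=v\}$ we have $H_u=H_v$. Applying Theorem \ref{thm:bounded} to $v$, we obtain
\begin{align*}
|\{H_u>K\lambda\}|&\le|\{u\ne v\}|+\frac C{(K\lambda)^r}\int\min\{H_v,2\lambda\}^r\\
&\le\frac C\lambda\int_{\{|f|>\lambda\}}|f|+\frac C{(K\lambda)^r}\int\min\{H_u,2\lambda\}^r .
\end{align*}
Multiply by $\lambda^{q-1}$ and integrate over $\lambda>0$. Since $1<q<r$, this gives
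$$
K^{-q}\|H_u\|_{L^q}^q\le C\|f\|_{L^q}^q+CK^{-r}\|H_u\|_{L^q}^q .
$$
For large $K$ the last term is absorbed, which proves the bound for $H_u$.

The bound for $G_u$ follows from an inequality of the type of Lions and Villani \cite{LV}. Integrating the divergence of the compactly supported $C^1$ field $G_u^{q-1}\nabla w$ gives
$$
(q-1)\int G_u^q\le(\sqrt n+2q-2)\int G_u^{q-1}|D^2w|,
$$
and so $\|G_u\|_{L^q}\le C\|D^2w\|_{L^q}$.
\end{proof}

To pass to general solutions we recall some properties of mild solutions; see \cite{BC1,BrC,V2}. They solve \eqref{eqn:FDE} in distributions and satisfy $\|u(t)\|_{L^q}\le\|u_0\|_{L^q}+\int_0^t\|f(s)\|_{L^q}ds$. Two of them obey the contraction estimate
\begin{equation}\label{eqn:contraction}
\|(u-\tilde u)(t)\|_{L^1}\le\|u_0-\tilde u_0\|_{L^1}
+\int_{S_t\cap\{u\ne\tilde u\}}\operatorname{sgn}(u-\tilde u)(f-\tilde f)+\int_{S_t\cap\{u=\tilde u\}}|f-\tilde f| .
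\end{equation}
For bounded integrable data, the mild solution is the only bounded distributional solution in $C([0,T];L^1)$. It is then the limit of the solutions of uniformly parabolic approximations, and so it can be compared with constant sub- and supersolutions, and with classical ones that are bounded and bounded away from zero. This remains so for a source $a-b\,\theta(u)$, where $0\le a,b\in C_c^\infty$ and $\theta$ is bounded, Lipschitz and nondecreasing.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Under either hypothesis, Theorem \ref{thm:bounded} provides an exponent $r>q$, so Proposition \ref{prop:apriori} applies. Until Step IV we assume $u_0=0$.

\smallskip
\noindent{\it Step I. Positive approximations.}
Choose $0\le a_j,b_j\in C_c^\infty(S_T)$ converging to $f_+$ and $f_-$, respectively, in $L^1\cap L^q$. If $f$ is bounded, we take them bounded by $\|f\|_{L^\infty}$. Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. Solve
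$$
\cP u_j=F_j:=a_j-b_j\zeta(ju_j)\quad\text{on }\R^{n+1},\qquad u_j=1/j\ \text{ for }t\le0.
$$
By the maximum principle $u_j$ is bounded and $u_j\ge1/j$, so it is smooth with bounded derivatives.

The function $y=u_j-1/j$ solves the uniformly parabolic linear equation $\partial_ty-\operatorname{div}(mu_j^{m-1}\nabla y)=F_j$, and $F_j\in C_c^\infty$. By the Gaussian upper bound for such equations and interior estimates, $y$ and its derivatives decay rapidly in $x$ on finite time intervals. For the same reason, their $L^q$ and $L^\infty$ norms on $\R^n\times(S,S+1)$ tend to zero as $S\to\infty$. Cut $y$ off between $|x|=R$ and $|x|=R+1$, and between $t=S$ and $t=S+1$, and add $1/j$. We obtain smooth elements of $\cS$ whose forces converge to $F_j$ in $L^q\cap L^\infty$ as $R\to\infty$ and then $S\to\infty$. Proposition \ref{prop:apriori} therefore gives
\begin{equation}\label{eqn:uniform}
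\|H_{u_j}\|_{L^q}+\|G_{u_j}\|_{L^q}\le C\big(\|a_j\|_{L^q}+\|b_j\|_{L^q}\big).
\end{equation}
Under \eqref{eqn:B}, Theorem \ref{thm:bounded} also gives $G_{u_j}\le C\|f\|_{L^\infty}$.

By \eqref{eqn:uniform}, $u_j-1/j$ is bounded in $W^{1,q}(0,T;L^q)$. Since $m|\nabla u_j|=u_j^{1-m/2}G_{u_j}^{1/2}$, each truncation $\min\{u_j,N\}$ is locally bounded in $W^{1,q}$. Passing to a subsequence, $u_j\to v$ almost everywhere and in $L^1_{\rm loc}(S_T)$, where $v\in W^{1,q}(0,T;L^q)$ and $v(0)=0$. By lower semicontinuity, $v$ satisfies \eqref{eqn:main}, and also \eqref{eqn:endpoint} under \eqref{eqn:B}. It remains to show that $v=u$.

\smallskip
\noindent{\it Step II. Approximation from below.}
Let $\bar u_j$ be the mild solution of $\cP\bar u_j=a_j-b_j\zeta(\bar u_j+2)$ with zero initial value. For this equation $-1$ is a subsolution and $u_j$ is a supersolution, so
$$
-1\le\bar u_j\le u_j .
$$
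Since $u\ge0$, we may write $f=f_+-f_-\zeta(u+2)$. Then \eqref{eqn:contraction} and the monotonicity of $\zeta$ give
$$
\sup_{t\le T}\|(\bar u_j-u)(t)\|_{L^1}\le\|a_j-f_+\|_{L^1}+\|b_j-f_-\|_{L^1}\to0.
$$
In particular $u\le v$, and $(\bar u_j)_-$ and $(\bar u_j)_-^m$ tend to zero in $L^s_{\rm loc}$ for every $s<\infty$. The nonnegative functions $y_j=u_j-\bar u_j$ and $h_j=u_j^m-|\bar u_j|^{m-1}\bar u_j$ satisfy
\begin{equation}\label{eqn:defect}
\partial_ty_j-\Delta h_j=g_j:=b_j\big(\zeta(\bar u_j+2)-\zeta(ju_j)\big).
\end{equation}
Along a subsequence, $\bar u_j\to u$ almost everywhere and $g_j$ converges weakly in $L^q(S_T)$ to some $g$. On $\{v>0\}$ both terms in the bracket tend to $1$, so $g=0$ almost everywhere on that set.

\smallskip
\noindent{\it Step III. The defect $g$ vanishes.}
Fix $\eta\in C_c^\infty(S_T)$ and $0<\delta<1$. Put $\psi_j=1-\zeta(u_j^m/\delta)$ and $D_j=\{\delta\le u_j^m\le2\delta\}$. Then
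$$
\delta^{1/m}|\partial_t\psi_j|+\delta|\Delta\psi_j|+\delta|\nabla\psi_j|^2\le C(H_{u_j}+G_{u_j})\one_{D_j}.
$$
On the support of $\psi_j$ we have
$$
0\le y_j\le(2\delta)^{1/m}+(\bar u_j)_-,\qquad 0\le h_j\le2\delta+(\bar u_j)_-^m .
$$
Test \eqref{eqn:defect} with $\eta\psi_j$ and let $j\to\infty$. The right-hand side converges to $\int g\eta$, because $g$ vanishes off $\{v=0\}$. By \eqref{eqn:uniform} and H\"older's inequality, the terms containing $(\bar u_j)_-$ tend to zero, and
$$
\Big|\int g\eta\Big|\le C(\eta,f)\Big(\delta^{1/2}+\big|\operatorname{supp}\eta\cap\{\delta\le v^m\le2\delta\}\big|^{1-1/q}\Big).
$$
The right-hand side tends to zero with $\delta$. Thus $g=0$ and $\partial_t(v-u)=\Delta(v^m-u^m)$. Since $0\le v^m-u^m\le(v-u)^m$, Lemma \ref{lem:HP} gives $v=u$. This proves \eqref{eqn:main} and \eqref{eqn:endpoint}.

\smallskip
\noindent{\it Step IV. Nonzero initial values.}
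Let $\chi(t)=\min\{t/(m\tau),1\}$ and $s(t)=\int_0^t\chi(t')^{m-1}dt'$, so that $s(m\tau)=\tau$. The function $\tilde u(x,t)=\chi(t)u(x,s(t))$ is the solution with zero initial value and force
$$
\tilde f(x,t)=\chi(t)^mf(x,s(t))+\chi'(t)u(x,s(t)).
$$
For bounded data this follows from the uniqueness of bounded distributional solutions, and in general by approximation and \eqref{eqn:contraction}. As $dt=\chi^{1-m}ds\le ds$,
$$
\|\tilde f\|_{L^q}\le\|f\|_{L^q}+(m\tau)^{-1+1/q}\sup_{s\le\tau}\|u(s)\|_{L^q}
\le C\big(\|f\|_{L^q}+\tau^{-1+1/q}\|u_0\|_{L^q}\big).
$$
For $t\ge m\tau$, the function $\tilde u$ is a time translate of $u$. Applying \eqref{eqn:main} to $\tilde u$ gives the bound \eqref{eqn:data}.
\end{proof}

\begin{remark}
For every $m\in(0,1)$, the proof gives \eqref{eqn:main} in the slightly larger range $1<q<r(n,m)$, where $r(n,m)>2$ is the exponent of Theorem \ref{thm:bounded}.
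\end{remark}

\section{Failure of maximal regularity for large $q$}\label{sec:failure}

In this section $n(1-m)^2>2$. This inequality is equivalent to $2m<(1-m)(n-2-nm)$, which shows that $0<\alpha_0<1$. It also implies $n\ge3$ and $m<(n-2)/(n+2)$, since $\sqrt{2/n}\ge4/(n+2)$.

The counterexample is a self-similar solution that vanishes at a sublinear rate. Backward self-similar solutions of this equation have been studied in detail by King \cite{Ki} and by Peletier and Zhang \cite{PZ}; see also \cite{V1}. We need an explicit range of exponents, so we give a direct proof of existence. It uses a reflection argument familiar from planar predator--prey systems \cite{CHL}.

\begin{proposition}\label{prop:selfsimilar}
Let $\alpha_0<\alpha<1$ and $b=(1-\alpha(1-m))/2>0$. There is a smooth positive solution of $\cP U=0$ in $\R^n\times(-\infty,0)$ of the form
$$
U(x,t)=|t|^\alpha\varphi\big(|x|/|t|^b\big)^{1/m},
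$$
with $\varphi$ decreasing and $\varphi(0)=1$, such that
\begin{equation}\label{eqn:Ubounds}
\alpha\frac U{|t|}\le-\partial_tU\le C\frac U{|t|},\qquad|\nabla U^m|\le C\frac{U^m}{|x|},\qquad U^{1-m}\le C\frac{|t|}{|x|^2}.
\end{equation}
\end{proposition}

\begin{proof}
Put $k=1/m-1$, $B=b/m$ and $N=n-2$. The equation for the profile is
$$
\varphi''+\frac{n-1}\rho\varphi'+\varphi^k(\alpha\varphi-B\rho\varphi')=0,\qquad\varphi(0)=1,\quad\varphi'(0)=0.
$$
Consider its solution on the maximal interval of positivity. In the variable $s=\log\rho$, the functions $X=-\rho\varphi'/\varphi$ and $Y=\rho^2\varphi^k$ satisfy
\begin{equation}\label{eqn:system}
\dot X=(\alpha+BX)\big(Y-\Psi(X)\big),\qquad\dot Y=Y(2-kX),\qquad\Psi(X)=\frac{X(N-X)}{\alpha+BX}.
\end{equation}
The orbit tends to the origin as $s\to-\infty$, and it remains in the open first quadrant. It suffices to show that it is bounded. Then $\varphi$ is positive on $[0,\infty)$, and \eqref{eqn:Ubounds} follows from the identities
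$$
-|t|\,\partial_tU=(\alpha+BX)U,\qquad|x|\,|\nabla U^m|=XU^m,\qquad|x|^2U^{1-m}=|t|\,Y.
$$

Let $X_0=2/k$ and $e=\alpha/B$. The number $e$ increases with $\alpha$, and at $\alpha=\alpha_0$ it equals
$$
\frac{4m^2}{(1-m)(n-2-(n+2)m)}=\frac{X_0^2}{N-2X_0}>0.
$$
So the assumption $\alpha>\alpha_0$ means that
\begin{equation}\label{eqn:Hopf}
(X_0+e)^2<e(N+e).
\end{equation}
We also note the identity
\begin{equation}\label{eqn:Psi}
\Psi(X)-\Psi(X')=\frac{X-X'}B\Big(\frac{e(N+e)}{(X+e)(X'+e)}-1\Big).
\end{equation}

\smallskip
\noindent{\it Case 1. The orbit stays in $\{X<X_0\}$.}
Then it exists for all $s$, and $Y$ increases. If $Y$ tended to infinity, so would $\dot X$, which is impossible. Hence the orbit is bounded.

\smallskip
\noindent{\it Case 2. The orbit reaches $X=X_0$.}
Let $s_1$ be the first such time and $Y_1=Y(s_1)$. The point $(X_0,Y_1)$ is not an equilibrium, so $\dot X(s_1)>0$. The arc $s\le s_1$ is a graph $X=X_-(Y)$, $0<Y\le Y_1$. Put
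$$
Z(X)=\int_{X_0}^X\frac{k\xi-2}{\alpha+B\xi}\,d\xi=\frac kB\Big(X-X_0-(X_0+e)\log\frac{X+e}{X_0+e}\Big),
$$
and define $X_+(Y)\ge X_0$ by $Z(X_+(Y))=Z(X_-(Y))$. The function $X_+$ is bounded, since $Z(X_-)\le Z(0)$. For $Y<Y_1$, the logarithmic mean of $X_-+e$ and $X_++e$ equals $X_0+e$. The geometric mean does not exceed the logarithmic mean, so \eqref{eqn:Hopf} gives
\begin{equation}\label{eqn:means}
(X_-+e)(X_++e)<e(N+e).
\end{equation}

As long as $Y<Y_1$, the system \eqref{eqn:system} yields
$$
\frac d{ds}\big[Z(X)-Z(X_-(Y))\big]=(kX-2)\big(\Psi(X_-(Y))-\Psi(X)\big).
$$
By \eqref{eqn:Psi}, the right-hand side is negative when $X>X_0$ and $(X+e)(X_-(Y)+e)<e(N+e)$. By \eqref{eqn:Hopf} this is the case just after $s_1$. Hence the orbit enters the bounded region
$$
\{0<Y<Y_1,\ X_-(Y)<X<X_+(Y)\}.
$$
By \eqref{eqn:means} the right-hand side is also negative on the curve $X=X_+(Y)$, $Y<Y_1$, so the orbit cannot leave through that curve. It cannot meet its own initial arc, including the point $(X_0,Y_1)$, because it is not periodic. Since $Y$ stays positive, the orbit remains in the region for all $s>s_1$.
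\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:failure}]
At $\alpha=\alpha_0$ the quotient $(1+nb)/(1-\alpha)$ equals $q_0$. Given $q>q_0$, choose $\alpha\in(\alpha_0,1)$ with $(1-\alpha)q\ge1+nb$, and let $U$ be given by Proposition \ref{prop:selfsimilar}. Take $0\le\chi\in C_c^\infty(Q_1)$ with $\chi=1$ on $Q_{1/2}$, and set $u=\chi^{1/m}U$ on $\R^n\times(-1,0)$. Then $u$ is bounded, vanishes at $t=-1$, and
$$
f:=\cP u=U\,\partial_t\chi^{1/m}+(\chi^{1/m}-\chi)\,\partial_tU-2\nabla\chi\cdot\nabla U^m-U^m\Delta\chi .
$$
This force vanishes on $Q_{1/2}$. It is bounded elsewhere by \eqref{eqn:Ubounds}, since $1/(1-m)>1$. By uniqueness, $u$ is the mild solution with force $f$. On the other hand, integrating over $\{|x|<|t|^b\}$ for small $|t|$, we find
$$
\int_{\R^n\times(-1,0)}|\partial_tu|^q\ge c\int_{-t_0}^0|t|^{(\alpha-1)q+nb}\,dt=\infty
$$
for some $c,t_0>0$. A translation in time completes the proof.
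\end{proof}

\begin{remark}\label{rem:52}
As $m\to0$ we have $q_0\to(n+2)/2$, which equals $5/2$ for $n=3$. Hence for $n=3$ and $q>5/2$, estimate \eqref{eqn:question} fails for all small $m$.

The same is true for $n>3$. Take the three-dimensional example and replace $\chi$ by $\chi(x,t)\chi_R(y)$, where $y\in\R^{n-3}$ and $\chi_R$ is a cut-off between $|y|=R$ and $|y|=R+1$. On the time interval $(-1,-\delta)$,
$$
\|f\|_{L^q}^q\le CR^{n-3}+C_\delta R^{n-4},\qquad\|\partial_tu\|_{L^q}^q\ge I(\delta)R^{n-3},
$$
where $I(\delta)\to\infty$ as $\delta\to0$. Letting $R\to\infty$ and then $\delta\to0$ contradicts \eqref{eqn:question}. So for $n\ge3$, the range $q\le2$ that Theorem \ref{thm:main} gives for all $m$ cannot be extended beyond $q=5/2$.
\end{remark}

\end{document}
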